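\documentclass[prb,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\head}[1]{\vskip.35cm{\it #1}\vskip.25cm}
\newcommand{\claim}[1]{\vskip.2cm\noindent{\bf #1}}
\newcommand{\pf}{\vskip.15cm\noindent{\it Proof.} }
\newcommand{\qedd}{\hfill$\square$\vskip.2cm}
\begin{document}
\title{Continuum Limit of the Measure-Mashed Quantization of Quartic Scalar Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Klauder proposed an $O(\hbar^2)$ counterterm for $\varphi^4_n$ and argued that it makes perturbation theory finite. We find the continuum limit of his lattice Hamiltonian nonperturbatively, in finite volume, for all spacetime dimensions $n\ge4$. With a corrected renormalization, and for $n=4$ with the coupling above a threshold, the Hamiltonian converges in the norm-resolvent sense to an anharmonic oscillator in a real number of dimensions. The bare coupling stays finite and no vacuum energy is subtracted. The limiting field is non-Gaussian, and its energy levels have expansions about the pseudofree theory that are finite at every order. The limit is not relativistic, however, and with the renormalization constants originally proposed every excitation energy diverges.
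\end{abstract}
\maketitle

Conventional lattice quantization of $\varphi^4_n$ leads to Gaussian fields for $n\ge4$ \cite{triv}. As an alternative, Klauder \cite{K10} introduced a counterterm that reduces the effective number of field variables to a finite value, a step he called measure mashing. The evidence that this removes all divergences consists of estimates in which angular variables are replaced by their averages \cite{K08,K11,K14}, together with preliminary simulations. We know of no proof that the model has a continuum limit. In this article we prove that it has one for $n\ge4$, and we compute it. The result confirms the proposed finiteness in a nonperturbative form, corrects the proposed renormalization, and shows that only one degree of freedom survives. We begin with the soluble system that turns out to be the limit. Throughout, $\hbar=1$.

\head{Radial Models}

For real $R>0$ consider, on $L^2((0,\infty),\kappa^{R-1}d\kappa)$, the operator
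\begin{equation}\label{h}
h=-\half\,\kappa^{1-R}\partial_\kappa\,\kappa^{R-1}\partial_\kappa+\half\mu\kappa^2+g\kappa^4,
\end{equation}
where either $g>0$, or $g=0$ and $\mu>0$. Let ${\cal C}$ be the set of smooth, compactly supported functions of $\kappa^2\in[0,\infty)$. Then $h$ is essentially self-adjoint on ${\cal C}$. Indeed, a square-integrable solution of $(h^*+E)\psi=0$ must satisfy $\kappa^{R-1}\psi'\to0$ at the origin, as one sees by testing against a function that is constant there. It is therefore a multiple of the regular solution, which is increasing for large $E$, and so $\psi=0$. The spectrum of $h$ consists of simple eigenvalues $e_0<e_1<\cdots$, and the normalized ground state $\psi_0$ is positive.

For $\mu=m^2>0$ and $g=0$, the levels are $m(R/2+2i)$ and the eigenfunctions are Laguerre functions. In this basis $\kappa^2$ is tridiagonal. Every Rayleigh--Schr\"odinger coefficient in $g$ is thus a finite sum; for example,
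\begin{equation}\label{series}
e_0\sim\frac{mR}{2}+\frac{R(R+2)}{4m^2}\,g-\frac{R(R+2)(2R+5)}{8m^5}\,g^2+\cdots .
\end{equation}
These series are asymptotic. The eigenvector series truncated at order $p$ solves the eigenvalue equation up to $O(g^{p+1})$, and the min-max principle shows that each $e_i$ is continuous as $g\downarrow0$, which identifies the level being approximated.

\head{Covariant Models}

Take a periodic spatial lattice of dimension $s=n-1$, spacing $a$, and $N=L^s$ sites. The volume $V=(La)^s$ is fixed, and $L\to\infty$ through powers of $2$. Estimates are asserted for all sufficiently large $L$, with positive constants $c,C$ independent of $L$. Let $B_k$ consist of the site $k$ and its $2s$ neighbors, and put $d=2s+1$. For a fixed $b>0$ define
\begin{equation}
R=bV,\qquad \alpha=\half(1-R/N),\qquad S_k(\phi)=\sum_{l\in B_k}\phi_l^2,\qquad w(\phi)=\prod_kS_k(\phi)^{-\alpha}.
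\end{equation}
The Hamiltonian of \cite{K10}, without its additive constant, is
\begin{equation}\label{HK}
{\cal H}=-\half a^{-s}\sum_k\partial_{\phi_k}^2+\half a^{s-2}\sum_{\rm bonds}(\phi_k-\phi_l)^2
+a^s\sum_k\big[\half m_0^2\phi_k^2+\lambda_0\phi_k^4+\half{\cal F}_k\big],
\end{equation}
with the counterterm ${\cal F}_k=a^{-2s}w^{-1/2}\partial_{\phi_k}^2w^{1/2}$. The small artificial mass of \cite{K10} is included in $m_0^2$.

Choose a unit of energy $\omega$, which may depend on $a$. Set $y_k=\omega^{1/2}a^{s/2}\phi_k$, and write wave functions as $w^{1/2}f$. From now on $S_k$ and $w$ are evaluated at $y$. On $L^2(w\,dy)$ the operator ${\cal H}/\omega$ becomes
\begin{equation}\label{HN}
H_N=K+\half\mu_N\kappa^2-\tau Y+GU,\qquad K[f]=\half\int|\nabla f|^2\,w\,dy,
\end{equation}
where
\begin{gather}
\kappa^2=\sum_ky_k^2,\qquad Y=\sum_{\rm bonds}y_ky_l,\qquad U=\sum_ky_k^4,\\
\mu_N=\frac{m_0^2+2sa^{-2}}{\omega^2},\qquad \tau=\frac1{a^2\omega^2},\qquad G=\frac{\lambda_0}{a^s\omega^3}.\label{par}
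\end{gather}
We define $H_N$ by closing its quadratic form on $C_c^\infty({\mathbb R}^N)$. This is the realization in which wave functions have the small-field behavior $w^{1/2}$ prescribed in \cite{K10}. The form is closable because $1/w$ is locally bounded and $w\le{\rm const}\prod_k|y_k|^{-2\alpha}$ is locally integrable.

Write $y=\kappa\eta$ with $|\eta|=1$. Since $w$ is homogeneous of degree $R-N$, we may normalize it so that
\begin{equation}
w\,dy=\kappa^{R-1}d\kappa\,d\sigma(\eta),
\end{equation}
where $\sigma$ is a probability measure. Its averages are denoted by $\av{\cdot}$, and $P$ is the projection $f\mapsto\av f$ onto radial functions. The radial space does not depend on $N$ and is the Hilbert space of (\ref{h}). We also put
\begin{equation}\label{gN}
Q=\sum_k\eta_k^4,\qquad c_N=N\av Q\ge1,\qquad g_N=G\av Q=\frac{c_N\lambda_0}{V\omega^3}.
\end{equation}
Because $\av Y=0$, the compression $PH_NP$ is (\ref{h}) with parameters $\mu_N,g_N$. Our task is to control everything that this compression omits.

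\head{Lessons from the Original Prescription}

Two short calculations show that the prescription of \cite{K10} must be amended. The first concerns the Euclidean action with discrete time. At a constant configuration $\phi_k=\phi$,
\begin{equation}
{\cal F}_k=\frac{2\alpha}{a^{2s}\phi^2}\Big(\frac\alpha2-\frac12+\frac1{2s+1}\Big),
\end{equation}
which is negative for $s\ge2$. By continuity and homogeneity, the integrand of the spacetime lattice integral grows at least like $\exp({\rm const}/|\phi|^2)$ as $\phi\to0$ in an open cone. That integral is therefore infinite on every such lattice. We work with the Hamiltonian, which keeps time continuous.

The second concerns the proposed constants
\begin{equation}\label{old}
m_0^2=N(qa)^{-1}m^2,\qquad \lambda_0=N^3(qa)^{s-2}\lambda,
\end{equation}
where $q$ is fixed. They were intended to keep the mass and interaction terms bounded in the pseudofree ground state. For the pseudofree Hamiltonian take $\omega=1/a$, so that $G=0$, $\tau=1$, and $2s\le\mu_N\le3s$. Its potential is nonnegative, and the trial state $\exp(-\sqrt{\mu_N}\,\kappa^2/2)$ has energy $R\sqrt{\mu_N}/2$. The normalized ground state $f$ thus has $K[f]\le R\sqrt{\mu_N}/2$. From ${\rm div}(yw)=Rw$ we obtain
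\begin{equation}
R=-2\int f\,y\cdot\nabla f\,w\,dy\le2\|\kappa f\|\,(2K[f])^{1/2},
\end{equation}
and so $\|\kappa f\|^2\ge R/(4\sqrt{3s})$. Since $a^s\sum\phi_k^2=a\kappa^2$, the expectation of $m_0^2a^s\sum\phi_k^2$ is at least $cN$. By the Schwarz inequality, that of $\lambda_0a^s\sum\phi_k^4$ is at least $cN^2$. Hence (\ref{old}) produces divergences at first order, for every $s\ge1$.

\head{The Mashed Measure as a Random Surface}

To find the correct constants we must understand $\sigma$. Assume from here on that $s\ge3$. Under $\sigma$ the signs of the $\eta_k$ are uniform and independent of each other and of the moduli. Put $z_k=y_k^2=e^{u_k}$. The heights $u$, taken modulo a common shift, have a density proportional to
\begin{equation}\label{dens}
\exp\Big(\half\sum_ku_k-\alpha\sum_k\log S_k-\half R\log\kappa^2\Big).
\end{equation}
This density is log-concave, since the logarithm of a sum of exponentials is convex. Let $\sigma_0$, with averages $\av\cdot_0$, be the measure obtained at $R=0$. Its density is proportional to $\prod_kW_k^{-1/2}$, where $W_k=S_k/z_k\ge1$.

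The convexity is not uniform. Magazinov and Peled \cite{MP} treated surfaces with even, nonuniformly convex pair potentials by combining convexity with chessboard estimates. We use the same two ingredients, although their theorem does not cover (\ref{dens}) and we need sharp tail exponents as well.

Introduce a second field $v$, and give $(u,v)$, modulo a common shift, the density proportional to
\begin{equation}\label{uv}
\prod_k\prod_{l\in B_k}\exp\Big(\frac{u_l-v_k}{2d}-e^{u_l-v_k}\Big).
\end{equation}
Integration over $v$ returns $\sigma_0$. With $T_l=\sum_{k\in B_l}e^{-v_k}$, inspection of (\ref{uv}) gives four facts.
\begin{itemize}
\item The variables $e^{-v_k}S_k$ are independent Gamma$(\frac12)$ variables, independent of $u$.
\item The variables $\gamma_l=z_lT_l$ are independent Gamma$(\frac12)$ variables, independent of $v$.
\item The map $(u,v)\mapsto(-v,-u)$ preserves the measure and exchanges $S$ and $T$.
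\item Only equal or neighboring sites interact. The measure is therefore reflection positive, on shift-invariant functions, for reflections in planes of sites.
\end{itemize}

\claim{Lemma 1.} {\it For each fixed finite set $A$ of sites and $0<\beta<\frac12$, we have $\av{\prod_{k\in A}W_k^\beta}_0\le C$. For fixed sites $l,m$, we have $\av{T_l/T_m}_0=\av{S_l/S_m}_0\le C$.}

\pf Put $Z(\beta)=\int\prod_kW_k^{-\beta}du$, with $u_0=0$. We have $\log W_k\ge(2s)^{-1}\sum_{l\in B_k}(u_l-u_k)_+$, and hence
\[
\sum_k\log W_k\ge(2s)^{-1}\sum_{\rm bonds}|u_k-u_l| .
\]
Keeping only the bonds of a spanning tree gives $Z(\beta)\le(4s/\beta)^{N-1}$. Restricting to $|u_k|\le\frac12$ gives $Z(\frac12)\ge(de)^{-N/2}$.

Place $A$ in the interior of a cube whose side $\ell$ is a fixed power of $2$. The chessboard estimate \cite{FILS} bounds the mean of a nonnegative function on this cube by the power $\ell^s/N$ of the mean of the product of all its reflected copies. The copies of $A$ are disjoint and $W_k\ge1$, so
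\[
\Big\langle\prod_{k\in A}W_k^\beta\Big\rangle_0\le\big[Z(\half-\beta)/Z(\half)\big]^{\ell^s/N}\le C .
\]

Along any nearest-neighbor path $l_0,\dots,l_j$ we have
\begin{equation}\label{path}
z_{l_0}/z_{l_j}\le W_{l_1}\cdots W_{l_j}.
\end{equation}
If $l\notin B_m$, choose three self-avoiding paths from $l$ to neighbors of $m$ that are disjoint except at $l$. They exist because ${\mathbb Z}^s$ is $3$-connected. Multiplying the three inequalities (\ref{path}) gives $z_l/S_m\le\prod_{k\in A}W_k^{1/3}$ for a fixed set $A$. If $l\in B_m$, then $z_l/S_m\le1$. Thus $\av{z_l/S_m}_0\le C$, and summation over a neighborhood finishes the proof.\qedd

\claim{Lemma 2.} {\it Let $s_*=2s/(s+2)$. If $\sum_k\zeta_k=0$, then $\av{(\zeta\cdot u)^2}_0\le C\|\zeta\|_{s_*}^2$.}

\pf Let $\Delta$ be the lattice Laplacian and ${\cal E}=\zeta\cdot(-\Delta)^{-1}\zeta$. The discrete Sobolev inequality on the torus, in its dual form, gives ${\cal E}\le C\|\zeta\|_{s_*}^2$. Also $\|\zeta\|_2^2\le4s{\cal E}$. The mean of $\zeta\cdot u$ vanishes by translation invariance. By the first and third facts above,
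\[
\Var_0(\zeta\cdot u)=\Var_0(\zeta\cdot v)=\Var_0F+C\|\zeta\|_2^2,\qquad F=\sum_k\zeta_k\log S_k .
\]
It suffices to show $\Var_0F\le C{\cal E}$. Summation by parts, with $e$ running over the positive unit vectors, gives
\[
F=\sum_{k,e}\theta_{k,e}(\log S_k-\log S_{k+e}),\qquad\sum_{k,e}\theta_{k,e}^2={\cal E},
\]
where $\theta$ is the lattice gradient of $\Delta^{-1}\zeta$.

For a vector $\xi$, let $\pi_j\xi$ and $D_j$ be its mean and variance under the weights $z_l/S_j$, $l\in B_j$. Then $\partial_\xi\log S_j=\pi_j\xi$, and the Hessian of minus the logarithm of the density of $\sigma_0$ is $\half\sum_jD_j$. This is positive unless $\xi$ is constant. The Brascamp--Lieb inequality \cite{BL} states that
\begin{equation}\label{BL}
\Var_0F\le\Big\langle\sup_\xi\frac{(\partial_\xi F)^2}{\frac12\sum_jD_j}\Big\rangle_0 .
\end{equation}

For $l\in B_j$ we have $(\xi_l-\pi_j\xi)^2\le S_jD_j/z_l$. Fix a unit vector $e'\perp e$ and take $l\in\{k,k+e',k-e'\}$. Compare successive members of the chain $\pi_k\xi,\ \xi_l,\ \pi_l\xi,\ \xi_{l+e},\ \pi_{k+e}\xi$, and then choose the best $l$. This yields
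\[
(\pi_k\xi-\pi_{k+e}\xi)^2\le16\,\rho_{k,e}\sum_{j\in B_k}D_j,\qquad
\rho_{k,e}=\frac{\max_{j\in B_k}S_j}{\max_l\min(z_l,z_{l+e})}.
\]
By the Schwarz inequality, (\ref{BL}) is at most $C\sum\theta_{k,e}^2\av{\rho_{k,e}}_0$.

Now substitute $z_l=\gamma_l/T_l$. With $m,m'$ ranging over the sites within two steps of $k$,
\[
\rho_{k,e}\le\frac{\sum_m\gamma_m}{\max_l\min(\gamma_l,\gamma_{l+e})}\cdot\max_{m,m'}\frac{T_m}{T_{m'}} .
\]
The two factors are independent, and the second has bounded mean by Lemma 1. The three pairs $\{l,l+e\}$ are disjoint, so the denominator of the first factor is below $x$ with probability $O(x^{3/2})$. Its reciprocal thus has a moment of order $5/4$, while the numerator has all moments. H\"older's inequality gives $\av{\rho_{k,e}}_0\le C$.\qedd

\claim{Lemma 3.} {\it We have $d\sigma/d\sigma_0\le C$, and $\av{(N\eta_0^2)^p}\le C_p$ for $0<p<s$. In particular $1\le c_N\le C$.}

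\pf Let $A$ consist of the first $M$ sites on each of the $2s$ coordinate rays from the origin. Let $u_A$ and $\bar u$ be the means of $u$ over $A$ and over the torus. Multiply (\ref{path}) over the rays, and take the geometric mean over the lengths $1,\dots,M$. The result is
\[
e^{2s(u_0-u_A)}\le\prod_{k\in A}W_k .
\]
By Lemma 1, $\av{e^{p'(u_0-u_A)}}_0\le C_{M,p'}$ for $0<p'<s$.

By Lemma 2, the centered variable $X=u_A-\bar u$ has variance at most $CM^{2/s-1}$, with $C$ independent of $M$. It is log-concave, so Borell's lemma \cite{Bor} gives $\av{\exp(c|X|/\sqrt{\Var_0X})}_0\le2$ with a universal $c$. Choose $p'\in(p,s)$, and then fix $M$ so large that $\av{e^{pp'X/(p'-p)}}_0\le2$. H\"older's inequality now gives
\begin{equation}\label{expm}
\av{e^{p(u_0-\bar u)}}_0\le C_p .
\end{equation}

By (\ref{dens}), $d\sigma/d\sigma_0$ is proportional to $\Gamma^{R/2}$, where $\Gamma$ is the ratio of the geometric mean of the $S_k$ to their arithmetic mean. The inequality between these means gives
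\[
\Big(N^{-1}\sum_ke^{u_k-\bar u}\Big)^{-1}\le\Gamma\le1 .
\]
Jensen's inequality and (\ref{expm}) then give $\av{\Gamma^{R/2}}_0\ge c$, which proves the first claim. The second follows from $N\eta_0^2\le e^{u_0-\bar u}$. Finally, $c_N=\av{(N\eta_0^2)^2}$ and $2<s$.\qedd

\head{Relaxation of the Direction Field}

We next show that nonradial motion is fast. We use a representation of $w$ as a mixture of Gaussians, a device familiar for gradient models \cite{BK}:
\begin{equation}\label{mix}
w(y)\propto\int\exp\Big(-\sum_l\Theta_ly_l^2\Big)\prod_kt_k^{\alpha-1}dt_k,\qquad\Theta_l=\sum_{k\in B_l}t_k .
\end{equation}
Given $y$, the variables $t_kS_k$ are independent Gamma$(\alpha)$ variables. Let $\chi_l(y)$ be the conditional mean of $1/(2\Theta_l)$. A Gamma$(d\alpha)$ variable has inverse mean $1/(d\alpha-1)$, which is less than $1$ here. It follows that
\begin{equation}\label{stein}
0\le\chi_l\le\sum_{|m-l|_1\le2}y_m^2,\qquad\partial_l(\chi_lw)=-y_lw ,
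\end{equation}
where the identity is obtained by differentiating under the integral.

\claim{Lemma 4.} {\it For Lipschitz functions $F$ on the sphere,}
\begin{equation}\label{poin}
\Var F\le C\log N\,\av{Q^{1/3}|\nabla_\eta F|^2}.
\end{equation}

\pf Extend $F$ to be homogeneous of degree zero, and let $\bar F$ be its average over all sign changes. Then $\Var F=\av{(F-\bar F)^2}+\Var\bar F$.

For the first term use the probability measure proportional to $e^{-\kappa^2}w\,dy$, whose angular part is $\sigma$, and extend it by (\ref{mix}). Given $t$, the $y_l$ are independent centered Gaussians with variances at most $1/(2\Theta_l)$. The conditional mean of $(F-\bar F)^2$ is at most the conditional variance of $F$. The Gaussian Poincar\'e inequality and (\ref{stein}) therefore give
\[
\av{(F-\bar F)^2}\le\Big\langle\sum_l\chi_l(\partial_lF)^2\Big\rangle\le C\av{\|\eta\|_\infty^2|\nabla_\eta F|^2}.
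\]

For the second term we use Klartag's theorem \cite{Kl}: an isotropic log-concave measure in dimension $D\ge2$ has Poincar\'e constant at most $C\log D$. (Recent preprints such as \cite{BKL} remove the logarithm; we do not need this.) Apply it to (\ref{dens}), after the linear change of variables that makes the covariance matrix $\Sigma$ of $u-\bar u$ the identity. This gives
\[
\Var\bar F\le C\log N\,\av{\nabla_u\bar F\cdot\Sigma\,\nabla_u\bar F}.
\]
The components of $\nabla_u\bar F$ sum to zero. By Lemmas 2 and 3, the quadratic form on the right is at most $C\|\nabla_u\bar F\|_{s_*}^2$. Since $\partial_{u_k}=\half y_k\partial_{y_k}$ and $1/s_*=1/s+1/2$, H\"older's inequality bounds its mean by $C\av{\|\eta\|_s^2|\nabla_\eta F|^2}$.

Finally, $\sum|\eta_k|^3\le Q^{1/2}$, so that $\|\eta\|_\infty^2\le\|\eta\|_s^2\le\|\eta\|_3^2\le Q^{1/3}$.\qedd

One consequence is a law of large numbers for the interaction. The function $F_A=N^{-1}\sum_k\min(N\eta_k^2,A)^2$ has $|\nabla_\eta F_A|\le4A$, and so $\Var F_A\le CA^2N^{-1/3}\log N$. Lemma 3 with $p=5/2$ gives $\av{|NQ-F_A|}\le CA^{-1/2}$. Letting $N\to\infty$ and then $A\to\infty$, we find
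\begin{equation}\label{lln}
\av{|NQ-c_N|}\to0 .
\end{equation}

The weight in (\ref{poin}) fails to be small when the field is concentrated on a few sites, but the interaction suppresses just those fields. To express this, put
\[
\|f\|_+^2=K[f]+(f,[1+\kappa^2+GU]f).
\]

\claim{Lemma 5.} {\it For every $G>0$, $\|(1-P)f\|^2\le C\,G^{-1/6}(\log N)^{3/4}\|f\|_+^2$.}

\pf We first claim that for every $\epsilon>0$,
\begin{equation}\label{cut}
\Var F\le C\log N\,\big[\epsilon^{1/3}\av{|\nabla_\eta F|^2}+\epsilon^{-7/6}\av{QF^2}\big].
\end{equation}
For $\epsilon\ge1$ this follows from (\ref{poin}), because $Q\le1$. For $\epsilon<1$, let $\vartheta$ equal $1$ for $Q\le\epsilon$, equal $0$ for $Q\ge2\epsilon$, and be linear in $Q$ in between. Since $|\nabla_\eta Q|^2\le16Q^{3/2}$, we have $|\nabla_\eta\vartheta|^2\le C\epsilon^{-3/2}Q$. Also $(1-\vartheta)^2\le Q/\epsilon$. Applying (\ref{poin}) to $\vartheta F$ in the inequality $\Var F\le2\Var(\vartheta F)+2\av{(1-\vartheta)^2F^2}$ proves (\ref{cut}).

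At each radius choose $\epsilon=(G\kappa^6)^{-2/3}$. Then
\[
\kappa^{-2/3}\,\Var f(\kappa,\cdot)\le C\,G^{-2/9}\log N\,\av{\kappa^{-2}|\nabla_\eta f|^2+G\kappa^4Qf^2}.
\]
Integration gives $\|\kappa^{-1/3}(1-P)f\|^2\le CG^{-2/9}\log N\,\|f\|_+^2$. We also have $\|\kappa(1-P)f\|^2\le\|f\|_+^2$. H\"older's inequality with weights $\frac34$ and $\frac14$ completes the proof.\qedd

It remains to control the bond term $Y$, whose coefficient $\tau$ may diverge.

\claim{Lemma 6.} {\it There is a constant $C_0=C_0(s)$ such that, for every $G>0$,}
\[
|(f,Yf)|\le C_0\,G^{-2/3}\big\{K[f]+G(f,Uf)\big\}.
\]

\pf Let $[y]_A$ denote $y$ clipped to $[-A,A]$. For each bond, (\ref{stein}) gives
\[
\int y_k[y_l]_Af^2w\,dy=2\int\chi_k[y_l]_A\,f\,\partial_kf\,w\,dy .
\]
Since $\sum\chi_k^2\le CU$, these terms add up to at most $CA\,K[f]^{1/2}(f,Uf)^{1/2}$ in modulus. The remainders satisfy $|y_k(y_l-[y_l]_A)|\le A^{-2}|y_k||y_l|^3$, and they add up to at most $CA^{-2}(f,Uf)$. Now take $A=G^{-1/6}$.\qedd

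\head{Final Form of the Continuum Theory}

Put $\lambda_*=(2C_0)^{3/2}$. For a real continuous function $j$ on the continuum torus, define the smeared field
\begin{equation}
\Phi(j)=(N\omega)^{1/2}\sum_kj(ak)\,\phi_k\,a^s=V^{1/2}\sum_kj(ak)\,y_k .
\end{equation}

\claim{Theorem.} {\it Let $n\ge4$, and let $m_0^2,\lambda_0,\omega$ depend on $a$ in such a way that:
\begin{itemize}
\item[(a)] $\liminf\lambda_0a^{4-n}>\lambda_*$;
\item[(b)] $\omega\ge c$, and $G\ge N^\delta$ for some $\delta>0$;
\item[(c)] $\mu_N\to\mu$ and $g_N\to g$, with finite limits satisfying $g>0$ or $\mu>0$.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[(i)] For a suitable constant $E_*$,
\[
\|(H_N+E_*)^{-1}-(h+E_*)^{-1}P\|\to0 .
\]
In particular, for each $i$ the $i$th eigenvalue $E_{N,i}$ is eventually simple and tends to $e_i$, and the ground state $\Psi_N$ tends to $\psi_0$.
\item[(ii)] Every normalized state with $Pf=0$ has $H_N[f]\ge cG^{1/7}$. This includes all states of nonzero momentum and all states odd in $\phi$.
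\item[(iii)] Let $t_1,\dots,t_{r-1}>0$, $\hat H=H_N-E_{N,0}$, and $\hat h=h-e_0$. Then
\begin{multline*}
\big(\Psi_N,\,e^{i\Phi(j_1)}e^{-t_1\hat H}\cdots e^{-t_{r-1}\hat H}e^{i\Phi(j_r)}\Psi_N\big)\\
\to\big(\psi_0,\,e^{-\kappa^2\|j_1\|_2^2/2}e^{-t_1\hat h}\cdots e^{-t_{r-1}\hat h}e^{-\kappa^2\|j_r\|_2^2/2}\psi_0\big).
\end{multline*}
\end{itemize}}

\pf By (\ref{par}), $\tau G^{-2/3}=(\lambda_0a^{4-n})^{-2/3}$. Lemma 6 and (a) give $\pm\tau Y\le\half(K+GU)$. Moreover, $GU\ge g_N\kappa^4/c_N$. By (c) and Lemma 3 there is then an $E_*$ such that $A=h+E_*\ge1$ and $A_N=H_N+E_*$ satisfies
\begin{equation}\label{coer}
c\|f\|_+^2\le A_N[f]\le C\|f\|_+^2 .
\end{equation}
Lemma 5 and (b) give
\begin{equation}\label{perp}
\|(1-P)f\|^2\le CG^{-1/7}A_N[f],
\end{equation}
which proves (ii).

Next fix $\psi\in{\cal C}$. We claim that, uniformly in $f$,
\begin{equation}\label{cons}
|A_N[\psi,f]-(A\psi,f)|\le o(1)\,\|f\|_+ .
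\end{equation}
The kinetic terms agree exactly, and the differences $\mu_N-\mu$ and $g_N-g$ contribute $o(1)\|f\|$. Two terms remain.

The first is $(\kappa^4[GQ-g_N]\psi,f)$. Apply the Schwarz inequality with the weight $1+GU$, and use $(x-x')^2/(1+x)\le\max(1,x')|x-x'|$ for $x,x'\ge0$. Since $\psi$ has compact support, this bounds the term by $C\av{|GQ-g_N|}^{1/2}\|f\|_+$. The coefficient tends to zero by (\ref{lln}).

The second is $\tau(Y\psi,f)$. By (\ref{stein}) it equals $\tau\sum_{\rm bonds}\int\chi_ky_l\,\partial_k(\psi f)\,w\,dy$. Its modulus is thus at most $C\tau\av{\sum_k\eta_k^6}^{1/2}\|f\|_+$. Lemma 3 gives $\av{\sum\eta_k^6}\le\av{\sum|\eta_k|^5}\le CN^{-3/2}$, and (b) gives $\tau\le CL^2$. The coefficient is therefore $O(L^{2-3s/4})$, which tends to zero for $s\ge3$. This proves (\ref{cons}).

Take $f=\psi-A_N^{-1}A\psi$ in (\ref{cons}). The left side becomes $A_N[f]$, and (\ref{coer}) shows that $f\to0$. Since $A{\cal C}$ is dense in the radial space, $A_N^{-1}\to A^{-1}$ strongly on that space.

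To obtain convergence in norm, let $\Pi$ project onto the first $M$ eigenfunctions of $h$. By (\ref{coer}), $PA_N^{-1}$ maps the unit ball into a set on which $\int(|\psi'|^2+\kappa^2\psi^2+\psi^2)\kappa^{R-1}d\kappa\le C$. That set is relatively compact and independent of $N$. Together with (\ref{perp}), this gives
\[
\lim_{M\to\infty}\limsup_{N\to\infty}\|(1-\Pi)A_N^{-1}\|=0 .
\]
The same holds for the adjoint $A_N^{-1}(1-\Pi)$, and also $\|A^{-1}P(1-\Pi)\|\to0$ as $M\to\infty$. On the finite-dimensional range of $\Pi$, strong convergence is norm convergence. This proves (i).

By (i), $e^{-t\hat H}\to e^{-t\hat h}P$ in norm for $t>0$. For (iii) it therefore suffices to find the strong limit of $Pe^{i\Phi(j)}P$. Averaging over signs shows that this operator is multiplication by
\[
\Big\langle\prod_k\cos\big(V^{1/2}\kappa\,j(ak)\,\eta_k\big)\Big\rangle .
\]
The function $V\sum_kj(ak)^2\eta_k^2$ has mean tending to $\|j\|_2^2$, and its variance is $O(N^{-1/3}\log N)$ by Lemma 4. In addition, $\max_k\eta_k^4\le Q\to0$ in probability. At each $\kappa$ the multiplier thus tends to $e^{-\kappa^2\|j\|_2^2/2}$, and dominated convergence proves (iii).\qedd

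The theorem tells us how to renormalize. Keep $\omega=1$ fixed and choose
\begin{equation}\label{new}
m_0^2=m^2-2s/a^2,\qquad\lambda_0=gV/c_N .
\end{equation}
Conditions (b) and (c) hold for any real $m^2$ and any $g>0$. Condition (a) is automatic for $n\ge5$, and for $n=4$ it holds once $g$ exceeds a fixed threshold. With (\ref{new}), the Hamiltonian ${\cal H}$ itself converges to (\ref{h}) with $\mu=m^2$. The bare coupling remains bounded, the mass shift is independent of the coupling, and the vacuum energy is finite without subtraction.

The theorem also applies to the original constants (\ref{old}). There $\lambda_0\propto a^{-2n}$ and $m_0^2\propto a^{-n}$. The choice $\omega=(c_N\lambda_0/V)^{1/3}$ gives $g=1$ and $\mu=0$, and the gap of ${\cal H}$ is asymptotic to $(e_1-e_0)\omega$. It therefore diverges like $a^{-2n/3}$, and no excitation of finite energy remains. Likewise, for $n\ge5$ and fixed $m_0^2$ and $\lambda_0>0$, the choice $\omega=1/a$ gives $g=0$, $\mu=2s$, and a gap asymptotic to $2\sqrt{2s}/a$.

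\head{Divergence-Free Perturbation Analysis}

By (iii), the sharp-time field has the limiting characteristic functional
\begin{equation}\label{char}
C(j)=\int_0^\infty e^{-\kappa^2\|j\|_2^2/2}\,\psi_0(\kappa)^2\,\kappa^{R-1}d\kappa .
\end{equation}
It is white noise with a random amplitude, a form known from Klauder's rotationally symmetric models \cite{K65}. It is not Gaussian, since the amplitude is not constant. Because $\psi_0>0$, the measures for different $(\mu,g)$ are mutually absolutely continuous, as anticipated in \cite{K11}. For $\mu=m^2>0$ and $g\downarrow0$, (\ref{char}) tends to the pseudofree functional
\[
C_{pf}(j)=\big(1+\|j\|_2^2/2m\big)^{-R/2}.
\]
The expansion of the continuum levels about this theory is (\ref{series}) and its analogues, and it is finite at every order. ({\bf Remark:} The dimensionless parameter is $g/m^3$, so the threshold at $n=4$ does not exclude weak coupling.)

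About an interacting point we can say more. Fix $g>0$, and change $\mu_N$ and $g_N$ by complex amounts $\delta\mu$ and $\delta g$. By (\ref{coer}), the change in the quadratic form is at most $C(|\delta\mu|+|\delta g|)A_N[f]$. By (i), each level is isolated uniformly in $N$. Kato's theory of analytic families of forms \cite{Kato} then shows that each level is analytic and bounded in a polydisc independent of $a$. The theorem gives convergence for small real $\delta\mu$ and $\delta g$, so Vitali's theorem gives convergence of all Taylor coefficients. Thus the lattice perturbation series has a radius of convergence that is uniform in the cutoff, and it tends term by term to the continuum series.

At $g=0$ we expanded only after taking the limit. The estimate $\av{\eta_{k_1}\cdots\eta_{k_{2p}}}=O(N^{-p})$, used in \cite{K08} to expand before the limit, is false for $\sigma$. In fact, for $p\ge1$,
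\begin{equation}\label{spike}
\av{(NQ)^p}\ge c_pN^{p+1-s}.
\end{equation}
To see this, use the probability measure proportional to $e^{-\kappa^2}w\,dy$. Since $\av{N\eta_0^2}=1$ and its second moment is bounded, the Paley--Zygmund and Markov inequalities show that the event $\{1\le\kappa\le2,\ \half\le N\eta_0^2\le C\}$ has probability at least $c$. Multiply $y_0$ by $N^{1/2}$. The Jacobian is $N^{1/2}$, the weight $w$ is multiplied by at least $N^{-d/2}$, and $e^{-\kappa^2}$ changes by a bounded factor. The image of the event thus has probability at least $cN^{-s}$, and on it $\eta_0^2\ge c$. Since $Q^p\ge\sum_k\eta_k^{4p}$, (\ref{spike}) follows. In any fixed radial state, therefore, the moments of the interaction of order $p\ge s$ diverge whenever its mean stays away from zero.

\head{Less Singular Models and the Question of Covariance}

A condition such as (a) is necessary for (\ref{new}). In lattice units, $a{\cal H}=K+\half m^2a^2\kappa^2-Y+GU$ with $G=\lambda_0a^{4-n}$. Take the trial state $w^{-1/2}\prod_k\xi(y_k-M)$, where $\xi$ is smooth, even, and supported in $(-1,1)$, and $M\ge2$. In every dimension its energy per site is at most
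\[
C-sM^2+G(M+1)^4+o(1),
\]
with $C$ independent of $M$. Choosing $M$ large shows that, for all sufficiently small $G$, the ground-state energy of ${\cal H}$ is below $-cN/a$. This occurs for $n=4$ at small $\lambda_0$, and for $n=2,3$ at every bounded $\lambda_0$. Hence $n\ge4$ is exactly the range in which (\ref{new}) can give the limit (\ref{h}).

The limit is not a relativistic field theory. By (ii), no state of nonzero momentum has finite energy, so spatial translations act trivially while the dynamics does not. Moreover, $\Phi(j)\Psi_N$ is odd and has squared norm at most $CN$. The two-point function at Euclidean time separation $t>0$ is therefore at most $CN\exp(-ctG^{1/7})$, and no field-strength renormalization that is a power of $a$ can keep it from vanishing.

We have not treated parameters outside (a)--(c), including the lattice model at exactly $\lambda_0=0$, nor higher powers of the field, the infinite-volume limit, or the different single-site counterterm simulated in \cite{FK}. Within (a)--(c), measure mashing does yield a finite, non-Gaussian theory. It does so by sending every mode except the hyperspherical radius to infinite energy, and so it does not provide a covariant interacting $\varphi^4_n$ field.

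\end{document}
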